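# A short proof that iterated sums of p-points are Galvin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benhamou proved that every $\kappa$-complete ultrafilter on a measurable cardinal $\kappa$ which is an iterated sum of p-points has the Galvin property. The p-points may live on different cardinals $\le\kappa$. We prove the full theorem by one short induction followed by Galvin's pigeonhole argument. The proof uses no ultrapowers, elementary submodels or Tukey theory, and needs no reduction to the case where all the p-points live on $\kappa$.

## 1. Introduction

An ultrafilter $W$ satisfies $\operatorname{Gal}(W,\kappa,\kappa^+)$ if for every sequence $\langle A_\xi:\xi<\kappa^+\rangle$ of members of $W$ there is $I\subseteq\kappa^+$ of size $\kappa$ with $\bigcap_{\xi\in I}A_\xi\in W$. For an ultrafilter on $\kappa$ this is the *Galvin property*.

A *p-point* on an infinite cardinal $\delta$ is a nonprincipal $\delta$-complete ultrafilter $U$ on $\delta$ with the following property. Whenever $f:\delta\to\delta$ is not constant on any set in $U$, there is $S\in U$ such that $|\{\alpha\in S:f(\alpha)\le\gamma\}|<\delta$ for all $\gamma<\delta$.

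If $U$ is an ultrafilter on $Y$ and each $U_y$ is an ultrafilter on $Z_y$, their *sum* is the ultrafilter on $\bigcup_y\{y\}\times Z_y$ given by
$$A\in\sum\nolimits_U U_y\iff\{y:\{z:(y,z)\in A\}\in U_y\}\in U .$$
A $1$-fold sum of p-points over $\kappa$ is a p-point on $\kappa$. An $(n+1)$-fold sum is an ultrafilter Rudin–Keisler equivalent to some $\sum_U U_y$, where $U$ is an $n$-fold sum and each $U_y$ is a p-point on some $\delta_y\le\kappa$.

**Theorem A** (Benhamou [2]). *Let $\kappa$ be measurable and $1\le n<\omega$. If $W$ is a $\kappa$-complete ultrafilter on $\kappa$ which is an $n$-fold sum of p-points, then $\operatorname{Gal}(W,\kappa,\kappa^+)$.*

### Previous proofs

Galvin proved the property for normal filters on an uncountable $\kappa=\kappa^{<\kappa}$ (see [1]). Benhamou and Gitik [4] extended it to finite products of p-points. I know of three proofs for sums.

1. Benhamou [2] first treats the case where all the p-points live on $\kappa$; the case $n=2$ is joint with Gitik. He builds a large tree level by level from modified diagonal intersections and checks its branches coordinate by coordinate. To reach the general case, he factors the ultrapower embedding and reorders the factors by critical point. He then merges adjacent factors using the Puritz–Kanamori characterization of p-points.

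2. Benhamou and Dobrinen [3, §6] reprove the case of p-points on $\kappa$ through Tukey theory. They introduce a uniform version of the basically generated ultrafilters of Dobrinen and Todorcevic [6]. They show that this class contains the p-points, is closed under sums, and consists of Galvin ultrafilters.

3. Benhamou and Goldberg [5, Theorem 1.10] give a version of the tree argument using an elementary submodel. It is again for p-points on $\kappa$, and is written out for $n=2$. They also allow an outermost sum along any ultrafilter on a cardinal below $\kappa$.

### What is new

We work with limits instead of sums. If $U$ is an ultrafilter and $W_\alpha$ is an ultrafilter on a fixed set $X$ for $U$-almost every $\alpha$, put
$$\lim\nolimits_U W_\alpha=\{A\subseteq X:\{\alpha:A\in W_\alpha\}\in U\}.$$

**Definition.** The *p-limits* on $X$ form the smallest class of ultrafilters on $X$ that contains the principal ultrafilters and is closed under $\lim_U$ for every p-point $U$, on any cardinal.

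**Theorem B.** *If $W$ is a p-limit, then $\operatorname{Gal}(W,\kappa,\kappa^+)$ holds for every uncountable regular $\kappa$ with $2^{<\kappa}=\kappa$.*

Theorem B contains Theorem A. It does not assume that $W$ is $\kappa$-complete, that $\kappa$ is measurable, or that the p-points live on cardinals $\le\kappa$.

The main contribution is the proof. Its new ingredient is the Lemma of Section 2, which says that whether a union of $\kappa$ sets can belong to $W$ is controlled by testing each set against fewer than $\kappa$ ultrafilters fixed in advance. The Lemma has a trivial base case and one inductive step. That step replaces the tree construction of [2, 5] and the theory of basically generated ultrafilters of [3]. It also removes the reordering and merging of ultrapowers that was needed to pass from p-points on $\kappa$ to the full theorem.

Two ideas are retained from earlier work. The final pigeonhole argument is Galvin's. The split according to whether $i<\pi(\alpha)$ is the idea behind the modified diagonal intersection used in [2, 4].

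Sections 2 and 3 contain the entire proof and rely on no cited result. Section 4 derives the application to inner models given in [2].

## 2. Test ultrafilters

We recall the classical least nonconstant function. Let $U$ be a nonprincipal $\delta$-complete ultrafilter on $\delta>\omega$, and write "a.e." for "on a set in $U$". By countable completeness, the functions $\delta\to\delta$ are well-ordered modulo $U$. Let $\pi$ be least among those that are not a.e. constant. Then:

* **(P1)** For each $\gamma<\delta$, we have $\pi(\alpha)>\gamma$ a.e.
* **(P2)** If $f(\alpha)<\pi(\alpha)$ a.e., then $f$ is a.e. constant.
* **(P3)** $\pi(\alpha)$ is a.e. an uncountable regular cardinal.

Here (P1) follows from $\delta$-completeness and (P2) from minimality. If (P3) failed, then by (P1) and (P2) there would be a single $\mu<\delta$ and cofinal maps $c_\alpha:\mu\to\pi(\alpha)$ for a.e. $\alpha$. By (P2) and $\delta$-completeness, $\alpha\mapsto c_\alpha$ would be a.e. constant, and hence so would $\pi$.

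**Lemma.** *Let $W$ be a p-limit on $X$, let $\kappa$ be a cardinal, and let $F$ be a finite set of uncountable regular cardinals. There are sets $\mathcal D_i$ $(i<\kappa)$ of ultrafilters on $X$ such that:*

* **(a)** *$|\mathcal D_i|<\lambda$ whenever $i<\lambda\in F$;*
* **(b)** *whenever $\bigcup_{i<\kappa}E_i\in W$, there are $i<\kappa$ and $D\in\mathcal D_i$ with $E_i\in D$.*

For example, suppose $W$ is a normal ultrafilter on $\kappa$ and $F=\{\kappa\}$. Then $\mathcal D_i$ can consist of $W$ and the principal ultrafilters at the ordinals $\le i$, and (b) is Fodor's lemma. We will only apply the Lemma with $F=\{\kappa\}$. Allowing any finite $F$ is what makes the induction work.

*Proof.* We argue by induction on the generation of $W$, for all $F$ at once. If $W$ is principal, take $\mathcal D_i=\{W\}$.

Let $W=\lim_U W_\alpha$, where $U$ is a p-point on $\delta$ and the Lemma holds for each $W_\alpha$. If $\delta=\omega$, take families $\mathcal D_i^\alpha$ for $W_\alpha$ and $F$, and put $\mathcal D_i=\bigcup_{\alpha<\omega}\mathcal D^\alpha_i$. Then (a) holds by regularity, and (b) holds because every set in $W$ lies in some $W_\alpha$.

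Now let $\delta>\omega$. Since $U$ is a p-point and $F$ is finite, (P1) and (P3) give a set $S\in U$ such that:

* for $\alpha\in S$, $\pi(\alpha)$ is an uncountable regular cardinal above every member of $F\cap\delta$;
* the set $S_i=\{\alpha\in S:\pi(\alpha)\le i\}$ has size less than $\delta$ whenever $i<\delta$.

For $\alpha\in S$, let $\langle\mathcal D_i^\alpha:i<\kappa\rangle$ be given by the induction hypothesis for $W_\alpha$ and the set $F\cup\{\pi(\alpha)\}$. Define
$$\mathcal D_i=\mathcal L_i\cup\bigcup_{\alpha\in S_i}\mathcal D^\alpha_i ,$$
where $\mathcal L_i=\emptyset$ for $i\ge\delta$, and for $i<\delta$,
$$\mathcal L_i=\{\lim\nolimits_U D_\alpha:\ D_\alpha\in\mathcal D^\alpha_i\text{ for a.e. }\alpha\}.$$

*Proof of (a).* Let $i<\lambda\in F$. Then $|S_i|<\lambda$. Indeed, $S_i$ is empty if $\lambda<\delta$, has size less than $\delta$ if $\lambda=\delta$, and has size at most $\delta$ in any case. Since $\lambda$ is regular, $\bigcup_{\alpha\in S_i}\mathcal D_i^\alpha$ has size less than $\lambda$.

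It remains to count $\mathcal L_i$ when $i<\delta$. For a.e. $\alpha$ we have $i<\pi(\alpha)$, and so
$$|\mathcal D_i^\alpha|<\min(\lambda,\pi(\alpha)).$$
By (P2), $|\mathcal D_i^\alpha|$ is a.e. equal to a constant $\mu<\min(\lambda,\delta)$. For these $\alpha$ write $\mathcal D^\alpha_i=\{D_{\alpha,\zeta}:\zeta<\mu\}$. By $\delta$-completeness, any selection $D_\alpha\in\mathcal D_i^\alpha$ agrees a.e. with $D_{\alpha,\zeta}$ for a single $\zeta$. Hence $|\mathcal L_i|\le\mu<\lambda$.

*Proof of (b).* Suppose $\bigcup_iE_i\in W$. For a.e. $\alpha\in S$ this union lies in $W_\alpha$, so there are $i(\alpha)<\kappa$ and $D_\alpha$ with
$$E_{i(\alpha)}\in D_\alpha\in\mathcal D^\alpha_{i(\alpha)} .$$
If $\pi(\alpha)\le i(\alpha)$ for one such $\alpha$, then $D_\alpha\in\mathcal D_{i(\alpha)}$ and we are done. Otherwise, by (P2), $i(\alpha)$ is a.e. equal to a constant $i<\delta$. Then $E_i\in\lim_U D_\alpha\in\mathcal L_i$. $\qquad\blacksquare$

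## 3. Proofs of the theorems

*Proof of Theorem B.* Let $A_\xi\in W$ for $\xi<\kappa^+$. Take $\langle\mathcal D_i:i<\kappa\rangle$ from the Lemma with $F=\{\kappa\}$, and put
$$t_i(\xi)=\{D\in\mathcal D_i:A_\xi\in D\}.$$
By (a), each function $t_i$ takes at most $2^{<\kappa}=\kappa$ values. So the fibres of size $\le\kappa$, of all the $t_i$ together, cover at most $\kappa$ ordinals. Pick $\eta<\kappa^+$ outside all of them.

For each $i$ there are then $\kappa^+$ many $\xi$ with $t_i(\xi)=t_i(\eta)$. Recursively choose distinct ordinals $\xi_i$ $(i<\kappa)$ with $t_i(\xi_i)=t_i(\eta)$. The set $E_i=A_\eta\setminus A_{\xi_i}$ belongs to no member of $\mathcal D_i$. By (b),
$$A_\eta\setminus\bigcap_{i<\kappa}A_{\xi_i}=\bigcup_{i<\kappa}E_i\notin W .$$
Since $A_\eta\in W$, it follows that $\bigcap_{i<\kappa}A_{\xi_i}\in W$. $\qquad\blacksquare$

*Proof of Theorem A.* A measurable cardinal is inaccessible, so it suffices to check that iterated sums of p-points are p-limits.

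First, a limit of p-limits $W_y$ along a p-limit $R$ is a p-limit. This follows by induction on $R$. It is trivial for principal $R$, and if $R=\lim_U R_\alpha$ then $\lim_R W_y=\lim_U(\lim_{R_\alpha}W_y)$.

Write $\dot x$ for the principal ultrafilter at $x$. A p-point $U$ equals $\lim_U\dot\alpha$. A Rudin–Keisler image $f_*R$ is the $R$-limit of the principal ultrafilters at the points $f(y)$. A sum $\sum_R U_y$ is the $R$-limit of the images of the $U_y$ under the maps $z\mapsto(y,z)$. So the p-limits include the p-points and are closed under Rudin–Keisler images and sums. $\qquad\blacksquare$

**Remark.** The extension in [5, Theorem 1.10] also follows. Let $W=\lim_R W_\alpha$, where $R$ is any ultrafilter on some $\theta<\kappa$ and the $W_\alpha$ are p-limits. As in the case $\delta=\omega$, the families $\bigcup_{\alpha<\theta}\mathcal D^\alpha_i$ satisfy (a) and (b) for $W$ and $F=\{\kappa\}$. This is all that the proof of Theorem B uses.

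## 4. The application to canonical inner models

For completeness we derive the corollary for which Theorem A was proved. This deduction follows [2] and is not new.

An ultrafilter $U$ on $\delta$, with ultrapower $j:V\to M$, is *Dodd sound* if the map $A\mapsto j(A)\cap[\mathrm{id}]_U$, defined for $A\subseteq\delta$, belongs to $M$. We use the same fine-structural input as [2].

**Theorem** (Schlutzenberg [8, Theorem 4.8], [9]; see also [7, §§4.3, 5.3]). *In an iterable Mitchell–Steel model $L[\mathbb E]$, every nonprincipal countably complete ultrafilter is Rudin–Keisler equivalent to a finite iterated sum of ultrafilters, each of which is a Dodd sound $\delta$-complete ultrafilter on some measurable cardinal $\delta$.*

**Corollary** (Benhamou [2]). *Suppose an iterable Mitchell–Steel model has no measurable limit of superstrong cardinals. Then in that model every $\kappa$-complete ultrafilter on a measurable cardinal $\kappa$ has the Galvin property.*

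*Proof.* Work in the model. By Schlutzenberg's theorem and Section 3, it suffices to prove the following known fact. If a nonprincipal Dodd sound $\delta$-complete ultrafilter $U$ on a measurable $\delta$ is not a p-point, then $\delta$ is a limit of superstrong cardinals.

Let $j:V\to M$ be the ultrapower by $U$, so that $[\pi]_U=\delta$. Put
$$\nu=\sup\{j(f)(\delta): f:\delta\to\delta\}.$$
Suppose $[\mathrm{id}]_U<\nu$. Then $\alpha<f(\pi(\alpha))$ a.e. for some increasing $f$. Every $g$ that is not a.e. constant satisfies $g\ge\pi$ a.e., and hence $\alpha<f(g(\alpha))$ a.e. This would make $U$ a p-point. Therefore $\nu\le[\mathrm{id}]_U$.

The ordinal $\nu$ is closed under $j(g)$ for every $g:[\delta]^{<\omega}\to\delta$. Indeed, if $a\subseteq j(f)(\delta)$ is finite, then $j(g)(a)<j(h)(\delta)$, where
$$h(\gamma)=\sup\{g(b)+1:b\in[f(\gamma)]^{<\omega}\}.$$
Let $E$ be the $(\delta,\nu)$-extender derived from $j$, with ultrapower $j_E:V\to N$ and factor map $k:N\to M$. The closure of $\nu$ gives $\operatorname{ran}(k)\cap j(\delta)=\nu$, so $j_E(\delta)=\nu=\operatorname{crit}(k)$. Since $\nu$ is inaccessible in $N$, it follows that $j_E(V_\delta)=V_\nu^N=V_\nu^M$.

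By Dodd soundness and $\nu\le[\mathrm{id}]_U$, we have $E\in M$. Since $V_{\delta+1}\subseteq M$, the ultrapower of $M$ by $E$ also sends $\delta$ to $\nu$ and $V_\delta$ to $V_\nu^M$. Thus $\delta$ is superstrong in $M$. For each $\gamma<\delta$, the model $M$ therefore has a superstrong cardinal between $\gamma$ and $j(\delta)$. By elementarity, $V$ has one between $\gamma$ and $\delta$. $\qquad\blacksquare$
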